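\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rel}{\mathfrak{r}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
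\newcommand{\Db}{\mathrm{D}^b}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{A Short Proof of the $\GL(2,\CC)$ McKay Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wemyss proved that the labelled dual graph of a complete rational surface singularity determines the quiver of its reconstruction algebra, together with the number of relations between any two vertices. We give a short proof, valid on every resolution. All the numbers are read off from the kernel and cokernel of one map, namely multiplication by the equation of an exceptional cycle on another such cycle. The argument does not use perverse sheaves, Van den Bergh's derived equivalence, Serre duality or Grauert--Riemenschneider vanishing, and $(-1)$-curves need no separate treatment.
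\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finite subgroup $G$ of $\SL(2,\CC)$, McKay \cite{McKay} found the dual graph of the minimal resolution of $\CC^2/G$ inside the representation theory of $G$. A general small subgroup of $\GL(2,\CC)$ has too many irreducible representations for this to remain true. Wunram \cite{Wunram} recovered the vertices of the graph by keeping only the \emph{special} representations or, in terms which make sense on any rational surface singularity, the special Cohen--Macaulay (CM) modules.

The edges were recovered by Wemyss from the \emph{reconstruction algebra}, the endomorphism ring of the direct sum of the indecomposable special CM modules. He treated cyclic groups in \cite{WemyssA}, and all rational surface singularities in \cite{Wemyss}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Wemyss}. To state it, write $E_i$ for the exceptional curves, $Z$ for the fundamental cycle and $Z_K$ for the canonical cycle, and put $n_+=\max(n,0)$ and $n_-=\max(-n,0)$.

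\begin{theorem}[=\ref{main} and \ref{sections}]\label{intromain}
The reconstruction algebra of a complete rational surface singularity $R$ has a vertex $\star$ for the module $R$, and a vertex $i$ for each curve $E_i$ on the minimal resolution. Its arrows and minimal relations are counted by the following table, and so depend only on the labelled dual graph.
\[
\begin{array}{c|cc}
&\textnormal{arrows}&\textnormal{relations}\\ \hline
i\to j&(E_i\cdot E_j)_+&(-1-E_i\cdot E_j)_+\\
\star\to\star&0&-1-Z^2\\
i\to\star&-Z\cdot E_i&0\\
\star\to i&((Z_K-Z)\cdot E_i)_+&((Z_K-Z)\cdot E_i)_-
\end{array}
\]
\end{theorem}

As in \cite{Wemyss}, we work on an arbitrary resolution and find the dimensions of all Ext groups between the simple modules. We therefore also recover the two consequences drawn there, the first of which refines a result of Iyama and Wemyss \cite{IW}.

\begin{corollary}[=\ref{gldim}]
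The reconstruction algebra has global dimension two if $R$ is Gorenstein, and three otherwise.
\end{corollary}

\begin{corollary}[=\ref{GL2}]
For a non-trivial finite small subgroup $G$ of $\GL(2,\CC)$, removing $\star$ from the quiver of the reconstruction algebra of $\CC[[x,y]]^G$ leaves the double of the dual graph of the minimal resolution.
\end{corollary}

The only earlier proof that we know in this generality is that of \cite[\S3]{Wemyss}; the second method in \cite[\S4]{Wemyss} is confined to quotient singularities and proceeds group by group. That proof has three stages. It first imports the theory of perverse sheaves \cite{Bridgeland,VdB}, which gives a derived equivalence matching the simple modules with $\cO_Z$ and the $\cO_{E_i}(-1)[1]$. It then computes Ext groups from long exact sequences. Controlling the terms and maps in these sequences takes Serre duality on the surface and on $Z$, Grauert--Riemenschneider vanishing, an inequality for $Z\cdot E_i$, and a division into cases according to whether $E_i$ is a $(-1)$-curve, whether it meets another curve, and the sign of $(Z_K-Z)\cdot E_i$. Finally it descends to $R$ by a reflexivity criterion of Esnault \cite{Esnault}.

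We keep the plan of computing Ext groups between these same objects, but use none of those tools. Our starting point is that each object is, up to shift, a line bundle restricted to a divisor, and so is the cone of a map between two line bundles. This is used twice. First, Ext groups on the surface need to be compared with those over the algebra only for line bundles, and every line bundle is reached from the trivial one by adding or subtracting one transversal curve at a time (Lemma~\ref{compare}). Second, every Ext group comes from a single map of sheaves, multiplication by the equation of one cycle on another. If we take its kernel and cokernel \emph{before} passing to cohomology, then unique factorization identifies both, and no map is left to determine (Lemma~\ref{key}). For example, the last row of the table, which occupies most of the proof in \cite{Wemyss}, is just the cohomology of a line bundle of degree $(Z_K-Z)\cdot E_i-1$ on $\PP^1$. The descent to $R$ then needs only generation by global sections.

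The individual techniques have precedents. The vector bundles go back to Artin--Verdier \cite{AV} and Wunram, and we use Van den Bergh's construction of them. The statements of Lemmas~\ref{bundles} and~\ref{compare} are contained in \cite[\S3.2, \S3.5]{VdB}, and for quotient singularities the same objects occur in the work of Ishii \cite{Ishii}. We prove both lemmas directly, the second by the d\'evissage of Beilinson \cite{Beilinson}. Computing Ext groups of divisors from the local-to-global spectral sequence is also a familiar device; see for instance \cite[Appendix~B]{Karp} for nested divisors. Beyond textbook material, the proof of Theorem~\ref{intromain} quotes only the classical facts (F1)--(F3) below, the usual description of minimal relations, and Wunram's list of the special CM modules, which labels the vertices. The proof in \cite{Wemyss} also rests on all of these.

In \S\ref{sec:prelim} we construct the algebra and locate its simple modules on the resolution. In \S\ref{sec:ext} we compute the Ext groups and deduce the theorem, and in \S\ref{sec:quot} we specialize to quotient singularities.

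\section{Preliminaries}\label{sec:prelim}

Let $(R,\m)$ be a complete rational surface singularity over $\CC$, and let $f\colon X\to\Spec R$ be a resolution, not necessarily minimal, with exceptional curves $\{E_i\}_{i\in I}$, where $I\neq\emptyset$. We abbreviate $\cO_X$ to $\cO$, and write $\hh^t$ and $\ext^t$ for the dimensions of $\HH^t$ and $\Ext^t$.

\begin{definition}
The \emph{labelled dual graph} has a vertex labelled $E_i^2$ for each $i\in I$, and $E_i\cdot E_j$ edges between distinct vertices $i$ and $j$. The \emph{fundamental cycle} $Z$ is the least integral cycle $Z\geq\sum E_i$ with $Z\cdot E_i\leq0$ for all $i$. The \emph{canonical cycle} $Z_K$ is the rational cycle with $Z_K\cdot E_i=E_i^2+2$ for all $i$.
\end{definition}

Both cycles are determined by the labelled dual graph. We use the following facts, due to Artin \cite{Artin} and Lipman \cite{Lipman}.
\begin{itemize}
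\item[(F1)] Each $E_i$ is isomorphic to $\PP^1$ and has $E_i^2<0$. Moreover $\HH^0(\cO)=R$, $\HH^1(\cO)=0$, and $\HH^t$ vanishes on coherent sheaves for $t\geq2$.
\item[(F2)] The sheaf $\cO(-Z)$ is globally generated, and $\HH^0(\cO(-Z))=\m$ \cite[Theorem~4]{Artin}; see also \cite[12.1]{Lipman}.
\item[(F3)] Taking degrees on the $E_i$ gives an isomorphism $\Pic X\cong\mathbb{Z}^I$. For each $i$ there is an effective divisor $D_i$ which meets the exceptional locus in a single point and has $D_i\cdot E_j=\delta_{ij}$ \cite[12.1, 14.3]{Lipman}; see also \cite[3.4.3, 3.4.4]{VdB}.
\end{itemize}
All closed points of $X$ lie on the exceptional locus. So $D_i$ has only one closed point, and every line bundle on $D_i$ is trivial. Hence each line bundle $\cL$ on $X$ sits in an exact sequence
\begin{equation}\label{step}
0\to\cL\to\cL(D_i)\to\cO_{D_i}\to0 .
\end{equation}

\begin{definition}[{\cite[\S3.5]{VdB}}]
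For $i\in I$, let $\cM_i$ be the extension
\begin{equation}\label{univ}
0\to\cO^{s_i}\to\cM_i\to\cO(D_i)\to0
\end{equation}
defined by a minimal set of generators of the $R$-module $\Ext^1(\cO(D_i),\cO)$. Put $\cM_\star=\cO$, $\cT=\cM_\star\oplus\bigoplus_{i\in I}\cM_i$ and $A=\End_X(\cT)$.
\end{definition}

From now on $i,j$ denote elements of $I$, and $a,b$ denote elements of $I\cup\{\star\}$.

\begin{lemma}\label{bundles}
\textnormal{(i)} The bundle $\cT$ is globally generated, and $\Ext^t(\cT,\cF)=0$ for all $t>0$ and all globally generated coherent sheaves $\cF$.\\
\textnormal{(ii)} Every map $\cM_i\to\cO$ has image in $\cO(-Z)$.\\
\textnormal{(iii)} Each $\cM_i$ is indecomposable.
\end{lemma}
\begin{proof}
(i) Since $\HH^1(\cO)=0$, global generation passes from $\cO_{D_i}$ to $\cO(D_i)$ by \eqref{step}, and then to $\cM_i$ by \eqref{univ}. In the exact sequence
\[
\Hom(\cM_i,\cO)\to R^{s_i}\xrightarrow{\ \partial\ }\Ext^1(\cO(D_i),\cO)\to\Ext^1(\cM_i,\cO)\to0
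\]
the map $\partial$ is surjective by construction, so $\Ext^1(\cT,\cO)=0$. The functor $\Ext^t(\cT,-)=\HH^t(\cT^\vee\otimes-)$ is zero for $t\geq2$, hence right exact for $t=1$, and the claim follows.

(ii) Let $\varphi\colon\cM_i\to\cO$. Its restriction to $\cO^{s_i}$ lies in $\ker\partial$, which is contained in $\m R^{s_i}$ by minimality. So $\varphi|_{E_i}$ factors through a map $\cO_{E_i}(1)\to\cO_{E_i}$, and is zero. Thus $\varphi$ sends the global sections, which generate $\cM_i$, into $\m=\HH^0(\cO(-Z))$.

(iii) If $\cM_i=\cN\oplus\cN'$, then both summands are globally generated, so have non-negative degree on every $E_j$. One of them, say $\cN$, must then have all degrees zero, so $\det\cN\cong\cO$ by (F3). Choose sections of $\cN$ which form a basis at one closed point. Their determinant is a unit of $R$, so $\cN$ is trivial, and $\cN=0$ by (ii).
\end{proof}

We follow \cite{Wemyss} in composing both maps and paths from left to right. If $e_a\in A$ is the projection onto $\cM_a$, then $e_aAe_b=\Hom(\cM_a,\cM_b)$, and
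\[
\Phi=\RHom(\cT,-)\colon\Db(\coh X)\to\mathrm{D}(\Mod A)
\]
takes values in complexes of left modules, with $e_b\HH^t(\Phi\cF)=\Ext^t(\cM_b,\cF)$. The algebra $A$ is finite over the complete local ring $R$, and the $\cM_a$ are indecomposable with distinct determinants. Hence $A/\rad A=\prod_a\CC e_a$. We write $S_a$ for the simple left module $\CC e_a$, and set
\[
\cS_\star=\cO_Z,\qquad \cS_i=\cO_{E_i}(-1)[1]=\cO(-D_i)|_{E_i}[1].
\]

\begin{lemma}\label{compare}
We have $\Phi\cS_a\cong S_a$, and $\Ext^t_A(S_a,S_b)\cong\Ext^t_X(\cS_a,\cS_b)$ for all $a,b$ and $t$.
\end{lemma}
\begin{proof}
For the first claim we must show that $\Ext^t(\cM_b,\cS_a)$ is $\CC$ when $(b,t)=(a,0)$, and zero otherwise. The sheaves $\cO_Z$ and $\cO(-Z)$ are globally generated. By Lemma~\ref{bundles}(i), $\Ext^t(\cM_b,\cO_Z)$ therefore vanishes for $t>0$, and
\[
\Hom(\cM_b,\cO_Z)=\Hom(\cM_b,\cO)/\Hom(\cM_b,\cO(-Z)).
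\]
This is $R/\m$ for $b=\star$, and zero for $b\neq\star$ by Lemma~\ref{bundles}(ii). Next, $\cM_b|_{E_i}$ is a globally generated bundle of degree $\delta_{bi}$ on $\PP^1$. So $\cM_b^\vee\otimes\cO_{E_i}(-1)$ is a sum of copies of $\cO_{E_i}(-1)$, together with one $\cO_{E_i}(-2)$ when $b=i$. Its cohomology is $\CC^{\delta_{bi}}$ in degree one, as required.

For the second claim, let $\cC$ be the class of $\cF\in\Db(\coh X)$ such that $\Hom(\cF,\cG)\to\Hom(\Phi\cF,\Phi\cG)$ is bijective for all $\cG\in\Db(\coh X)$. It contains $\cT$, since $\Phi\cT=A$ by Lemma~\ref{bundles}(i). It is closed under shifts and summands and, by the five lemma, under cones. So it contains $\cO$, then $\cO(D_i)$ by \eqref{univ}, and then $\cO_{D_i}$ by \eqref{step}. Now \eqref{step} shows that a line bundle $\cL$ lies in $\cC$ if and only if $\cL(D_i)$ does. As the $D_i$ generate $\Pic X$, all line bundles lie in $\cC$. Up to shift, each $\cS_a$ is the cone of a map of line bundles, so it too lies in $\cC$.
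\end{proof}

The case $a=b=\star$ of the first claim is Artin's $\hh^0(\cO_Z)=1$ and $\hh^1(\cO_Z)=0$.

\section{Ext Groups and Their Consequences}\label{sec:ext}

The whole computation is contained in the following formula.

\begin{lemma}\label{key}
Let $B$ and $C$ be effective divisors supported on the exceptional locus, let $W$ be the largest divisor contained in both, and let $B\cap C$ be their scheme-theoretic intersection. For line bundles $\cL,\cL'$ on $X$, put $\cN=\cL^{-1}\otimes\cL'$ and
\[
\cK=\cN(W-C)|_W,\qquad \cQ=\cN(B)|_{B\cap C}.
\]
Then $\ext^t_X(\cL|_B,\cL'|_C)=\hh^t(\cK)+\hh^{t-1}(\cQ)$ for all $t$.
\end{lemma}
\begin{proof}
Resolve $\cL|_B$ by $\cL(-B)\to\cL$. The sheaves $\mathcal{E}xt^q(\cL|_B,\cL'|_C)$ then vanish for $q\geq2$, and for $q=0,1$ they are the kernel and cokernel of the map
\[
\cN|_C\to\cN(B)|_C
\]
given by multiplication by the equation of $B$. The cokernel is $\cQ$. Let $\beta,\gamma$ be local equations of $B,C$. The local rings of $X$ are factorial, so $\gamma$ divides $\beta u$ if and only if $\gamma/\gcd(\beta,\gamma)$ divides $u$. The kernel is therefore $\cN(W-C)/\cN(-C)=\cK$. Since $\HH^p=0$ for $p\geq2$, the local-to-global spectral sequence has no non-zero differentials.
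\end{proof}

\begin{theorem}\label{exts}
On any resolution $X$, the groups $\Ext^t_A(S_a,S_b)$ vanish for $t\geq4$, and for $t=1,2,3$ they have the following dimensions.
\[
\begin{array}{c|ccc}
(a,b)&t=1&t=2&t=3\\ \hline
(i,j)&(E_i\cdot E_j)_+&(-1-E_i\cdot E_j)_+&0\\
(\star,\star)&0&-1-Z^2&0\\
(\star,i)&-Z\cdot E_i&0&0\\
(i,\star)&((Z_K-Z)\cdot E_i)_+&((Z_K-Z)\cdot E_i)_-+(Z_K\cdot E_i)_+&(Z_K\cdot E_i)_-
\end{array}
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{compare} we may compute on $X$. Apply Lemma~\ref{key}, taking each of $(\cL,B)$ and $(\cL',C)$ to be $(\cO,Z)$ or one of the pairs $(\cO(-D_i),E_i)$. When $\{B,C\}=\{E_i,Z\}$ we have $W=B\cap C=E_i$, because $E_i\leq Z$. Write $z=Z\cdot E_i$ and $\kappa=Z_K\cdot E_i=E_i^2+2$. Allowing for the shift in $\cS_i$, we obtain
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cc|c}
(a,b)&\cK&\cQ&\ext^t_A(S_a,S_b)\\ \hline
(i,j),\ i\neq j&0&\cO_{E_i\cap E_j}&\hh^t(\cK)+\hh^{t-1}(\cQ)\\
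(i,i)&\cO_{E_i}&\cO_{E_i}(E_i^2)&\hh^t(\cK)+\hh^{t-1}(\cQ)\\
(\star,\star)&\cO_Z&\cO_Z(Z)&\hh^t(\cK)+\hh^{t-1}(\cQ)\\
(\star,i)&\cO_{E_i}(-1)&\cO_{E_i}(z-1)&\hh^{t+1}(\cK)+\hh^{t}(\cQ)\\
(i,\star)&\cO_{E_i}(\kappa-z-1)&\cO_{E_i}(\kappa-1)&\hh^{t-1}(\cK)+\hh^{t-2}(\cQ)
\end{array}
\]
The scheme $E_i\cap E_j$ in the first row has length $E_i\cdot E_j$, and $\cO_{\PP^1}(n-1)$ has $\hh^0=n_+$ and $\hh^1=n_-$. Since $E_i^2<0$ and $z\leq0$, this settles every row except $(\star,\star)$.

For that row, a section of $\cO(Z)$ is a function on the punctured spectrum of $R$, so lies in $R$ by normality. As $\HH^1(\cO)=0$, the sequence $0\to\cO\to\cO(Z)\to\cO_Z(Z)\to0$ gives $\hh^0(\cO_Z(Z))=0$. We know that $\hh^0(\cO_Z)=1$ and $\hh^1(\cO_Z)=0$, so Riemann--Roch gives $\hh^1(\cO_Z(Z))=-\chi(\cO_Z)-Z^2=-1-Z^2$.
\end{proof}

\begin{remark}\label{match}
This is \cite[Theorem~3.2]{Wemyss}, with its two cases merged. If $E_i^2\leq-2$ then $\kappa\leq0$, and the row $(i,\star)$ reads $(\kappa-z)_+$, $(\kappa-z)_-$, $-E_i^2-2$. If $E_i^2=-1$ then $\kappa=1$, and it reads $1-z$, $1$, $0$. Thus the extra relation at a $(-1)$-curve and the third syzygies at a curve with $E_i^2<-2$ come from $\HH^0$ and $\HH^1$ of the same sheaf $\cO_{E_i}(\kappa-1)$. Note also that $-1-Z^2=1-Z_K\cdot Z$, by adjunction and $\chi(\cO_Z)=1$.
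\end{remark}

\begin{corollary}\label{main}
On any resolution, $A$ is the completed path algebra of a quiver with vertex set $I\cup\{\star\}$, modulo a closed ideal of relations. There are $\ext^1_A(S_b,S_a)$ arrows and $\ext^2_A(S_b,S_a)$ minimal relations from $a$ to $b$. These are the numbers in the table of Theorem~\ref{intromain}, except that for a $(-1)$-curve $E_i$ the row $\star\to i$ has $1-Z\cdot E_i$ arrows and one relation.
\end{corollary}
\begin{proof}
We recall the standard argument. Since $A$ is complete with respect to its radical and $A/\rad A=\prod_a\CC e_a$, we have $A=\Lambda/\rel$, where $\Lambda$ is the completed path algebra of a finite quiver, $J$ is its arrow ideal and $\rel\subseteq J^2$ is a closed ideal. The arrows form a basis of $J/J^2$, and a minimal set of relations is a lift of a basis of $\rel/(J\rel+\rel J)$ \cite[3.4]{BIRS}. The left $\Lambda$-module $J$ is finitely generated and projective, so $J/\rel J\to J/\rel=\rad A$ is a projective cover over $A$, with kernel $\rel/\rel J$. Hence the first and second syzygies of $S_b$ have tops $(J/J^2)e_b$ and $(\rel/(J\rel+\rel J))e_b$. The multiplicities of $S_a$ in these tops are $\ext^1_A(S_b,S_a)$ and $\ext^2_A(S_b,S_a)$. Now apply Theorem~\ref{exts} and Remark~\ref{match}.
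\end{proof}

It remains to express $A$ in terms of $R$-modules. The observation needed is well known; compare \cite[2.2]{Esnault} and \cite[2.7]{GI}.

\begin{lemma}\label{sections}
On any resolution, taking global sections gives an isomorphism $A\cong\End_R(\HH^0(\cT))$.
\end{lemma}
\begin{proof}
The evaluation map $f^*\HH^0(\cT)\to\cT$ is surjective by Lemma~\ref{bundles}(i), and is an isomorphism at the generic point. As $\cT$ is torsion-free, $\cT=f^*\HH^0(\cT)/\mathrm{torsion}$. So each endomorphism of $\HH^0(\cT)$ is induced by a unique endomorphism of $\cT$.
\end{proof}

Now let $X$ be the minimal resolution. A CM $R$-module $M$ is \emph{special} when the dual of the bundle $f^*M/\mathrm{torsion}$ has no first cohomology. Wunram's theorem states that the indecomposable special CM modules are, up to isomorphism and without repetition, $R$ and the $\HH^0(\cM_i)$ for $i\in I$. See \cite[1.2]{Wunram} and, for this formulation, \cite[3.5.4]{VdB} and \cite[\S3.2]{Uehara}. By Lemma~\ref{sections}, $A$ is therefore the reconstruction algebra of $R$. Since $X$ contains no $(-1)$-curves, Corollary~\ref{main} proves Theorem~\ref{intromain}.

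\begin{corollary}\label{gldim}
Let $A$ be the reconstruction algebra of $R$. The simple left modules $S_i$ with $E_i^2<-2$ have projective dimension three, and so does the simple right module at $\star$ when $R$ is not Gorenstein. All other simple left or right modules have projective dimension two. In particular $A$ has global dimension two if $R$ is Gorenstein, and three otherwise.
\end{corollary}
\begin{proof}
Let $S'_b$ be the simple right module at $b$. Minimal resolutions show that $\ext^t_A(S_a,S_b)=\dim\Tor^A_t(S'_b,S_a)$. So the projective dimension of $S_a$ is the largest $t$ for which this number is non-zero for some $b$, and that of $S'_b$ is the largest $t$ for which it is non-zero for some $a$. On the minimal resolution $Z_K\cdot E_i\leq0$ for all $i$, so Theorem~\ref{exts} and Remark~\ref{match} give $\ext^2_A(S_a,S_a)\geq1$ for all $a$. The only non-zero groups of higher degree are the $\Ext^3_A(S_i,S_\star)$ with $E_i^2<-2$, and such a curve exists exactly when $R$ is not Gorenstein. Finally, as $A$ is finite over a complete local ring, its global dimension is attained on a simple module.
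\end{proof}

\section{The Quotient Case}\label{sec:quot}

Let $G$ be a non-trivial finite small subgroup of $\GL(2,\CC)$. Then $R=\CC[[x,y]]^G$ is a rational singularity, and $\rho\mapsto M_\rho=(\rho\otimes\CC[[x,y]])^G$ is a bijection from the irreducible representations of $G$ to the indecomposable CM $R$-modules \cite{Auslander}. One calls $\rho$ special when $M_\rho$ is special.

\begin{corollary}\label{GL2}
Removing the vertex of the trivial representation from the quiver of $\End_R(\bigoplus_{\rho\ \mathrm{special}}M_\rho)$ leaves the double of the dual graph of the minimal resolution of $\CC^2/G$. If there are $n_i$ minimal relations from $i$ to $i$, then $E_i^2=-1-n_i$.
\end{corollary}
\begin{proof}
The trivial representation gives the module $R$, and so the vertex $\star$. Both claims are then the first row of the table in Theorem~\ref{intromain}.
\end{proof}

\begin{example}
Let a central curve $E_0$ with $E_0^2=-n\leq-3$ meet three $(-2)$-curves $E_1,E_2,E_3$. This is the dual graph of the group $\mathbb{D}_{2n-1,2}$ in the notation of \cite{Wemyss}, and $Z=E_0+E_1+E_2+E_3$. For the pair $(i,\star)$ with $i\neq0$, the sheaves in the proof of Theorem~\ref{exts} are $\cK=\cO_{E_i}$ and $\cQ=\cO_{E_i}(-1)$, so there is one arrow $\star\to i$ and no relation from $\star$ to $i$. For the pair $(0,\star)$ they are $\cK=\cO_{E_0}(-2)$ and $\cQ=\cO_{E_0}(1-n)$. So there is no arrow $\star\to0$, there is one relation from $\star$ to $0$, and $\ext^3_A(S_0,S_\star)=n-2$.
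\end{example}

\end{document}
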